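\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newcommand\Z{\mathbb{Z}}
\newcommand\B{\mathbb{B}}
\newcommand\jb[1]{\langle #1\rangle}
\newcommand\Lip{\mathrm{Lip}}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\title[A short proof of decay estimates for $\Delta^2+V$ on $\Z$]{A short proof of the decay estimates for discrete bi-Schr\"odinger operators on the lattice $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H=\Delta^2+V$ on $\ell^2(\Z)$ have regular thresholds $0$ and $16$ and no eigenvalue between them. Huang and Yao proved that $e^{-itH}P_{ac}(H)$ decays like $|t|^{-1/4}$ from $\ell^1$ to $\ell^\infty$, and that the corresponding beam propagators decay like $|t|^{-1/3}$, provided that $|V(n)|\lesssim\jb{n}^{-\beta}$ with $\beta>15$.

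We give a short, self-contained proof which needs only $\sum_n\jb{n}^4|V(n)|<\infty$. We compare $H$ with the operator obtained by cutting $\Delta^2$ into two half-lines. The entries of its resolvent are polynomials in two characteristic roots, so they have no threshold singularity. One application of the Fredholm alternative on the closed interval $[0,16]$ then replaces Mourre theory, the threshold expansions and the cancellation lemmas.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
The lattice Laplacian is $(\Delta\phi)(n)=\phi(n+1)-2\phi(n)+\phi(n-1)$, and its square is
\[
(\Delta^2\phi)(n)=\phi(n+2)-4\phi(n+1)+6\phi(n)-4\phi(n-1)+\phi(n-2).
\]
For a real decaying potential $V$, the operator $H=\Delta^2+V$ is bounded and self-adjoint on $\ell^2(\Z)$. It governs the fourth order Schr\"odinger equation and the beam equation
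\[
i\partial_tu=Hu,\qquad \partial_t^2v+Hv=0,
\]
which are solved by
\[
u(t)=e^{-itH}u(0),\qquad v(t)=\cos(t\sqrt H)v(0)+\frac{\sin(t\sqrt H)}{\sqrt H}\partial_tv(0).
\]
Bound states do not disperse, so one asks for decay after applying the projection $P_{ac}(H)$ onto the absolutely continuous subspace.

For the second order operator, the free group $e^{it\Delta}$ decays like $|t|^{-1/3}$ from $\ell^1$ to $\ell^\infty$ \cite{SK05}. This rate was extended to $-\Delta+V$ in \cite{PS08,CT09,EKT15}. For the fourth order operator on the real line, the rate $|t|^{-1/4}$ was obtained in \cite{SWY22}.

The fourth order problem on $\Z$ was solved by Huang and Yao, first for regular thresholds \cite{HY25a} and then in the presence of resonances \cite{HY25b}. They establish a limiting absorption principle by Mourre theory. They then expand the resolvent at $0$ and at $16$ by the inversion scheme of Jensen and Nenciu \cite{JN01}, and use the orthogonality properties of each term to cancel the singularities of the free resolvent. We know of no other proof. In particular, the intertwining property does not give the $\ell^1\to\ell^\infty$ bounds directly, because in the regular case the wave operators are unbounded on $\ell^1$ and $\ell^\infty$ \cite{HY25c}.

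The singularities in that argument belong to the comparison operator $\Delta^2$, which is resonant at both thresholds. The purpose of this paper is to prove the theorem of \cite{HY25a} with a comparison operator for which they never appear.

\subsection{Main results}
Put $\jb{n}=(1+n^2)^{1/2}$. The notation $A\lesssim B$ stands for $A\le CB$, where $C$ may depend on $V$ but not on the time or on lattice points. Let $W_\sigma(\Z)$ consist of the sequences $\phi$ such that $\jb{\cdot}^{-s}\phi\in\ell^2(\Z)$ for every $s>\sigma$. The following is the notion of regularity used in \cite{HY25a}.

\begin{definition}\label{def:regular}
{\rm The threshold $0$ is \emph{regular} if $H\phi=0$ has no nonzero solution in $W_{3/2}(\Z)$. The threshold $16$ is \emph{regular} if $H\phi=16\phi$ has no nonzero solution in $W_{1/2}(\Z)$.}
\end{definition}

Note that $W_{3/2}(\Z)$ contains all sequences of at most linear growth, and $W_{1/2}(\Z)$ contains all bounded sequences.

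\begin{theorem}\label{thm:main}
Let $H=\Delta^2+V$, where $V$ is real and
\begin{equation}\label{eq:V}
\sum_{n\in\Z}\jb{n}^4|V(n)|<\infty .
\end{equation}
Assume that $H$ has no eigenvalue in $(0,16)$ and that $0$ and $16$ are regular. Then, for all $t\ne0$,
\begin{equation}\label{eq:schr}
\|e^{-itH}P_{ac}(H)\|_{\ell^1\to\ell^\infty}\lesssim|t|^{-\frac14}
\end{equation}
and
\begin{equation}\label{eq:beam}
\|\cos(t\sqrt H)P_{ac}(H)\|_{\ell^1\to\ell^\infty}
+\Big\|\frac{\sin(t\sqrt H)}{t\sqrt H}P_{ac}(H)\Big\|_{\ell^1\to\ell^\infty}\lesssim|t|^{-\frac13}.
\end{equation}
\end{theorem}

\begin{remark}
{\rm (i) Condition \eqref{eq:V} holds if $|V(n)|\lesssim\jb{n}^{-\beta}$ with $\beta>5$. Hence Theorem \ref{thm:main} contains \cite[Theorem 1.3]{HY25a}, which assumes $\beta>15$.

(ii) The proof uses four standard results: the Fredholm alternative, Weyl's theorem on the essential spectrum, Stone's formula and van der Corput's lemma. No lemma of \cite{HY25a,HY25b} is used.

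(iii) The resonant cases studied in \cite{HY25b} are not treated here.}
\end{remark}

\subsection{The idea of proof}
We identify an operator $K$ with its matrix $K(n,m)$, so that $\|K\|_{\ell^1\to\ell^\infty}=\sup_{n,m}|K(n,m)|$. The interval $[0,16]$ is parametrized by
\[
\lambda(\theta)=(2-2\cos\theta)^2,\qquad 0\le\theta\le\pi .
\]
At this energy the free equation has an oscillating solution $z^n$ with $z=e^{i\theta}$, and a real solution $r^n$ with $0<r\le1$.

\subsubsection{Decoupling}
Deleting six entries of $\Delta^2$ turns it into a direct sum $H_D$ of two Toeplitz matrices. Their classical Wiener--Hopf factorization (see \cite[Chapter 1]{BS99}) shows that every entry of the resolvent $G$ of $H_D$ is a polynomial in $z$ and $r$. The six entries are then treated as part of the perturbation $U=H-H_D$.

Removing a threshold resonance by a finite rank change of the reference operator is a known device. It is developed systematically by Boussa\"id and Comech \cite{BC21}, and is applied to higher order operators on the line by Comech and Pekmez \cite{CP24}. What matters here is that this particular choice has an explicit resolvent which can be controlled uniformly in both lattice variables.

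\subsubsection{Limiting absorption principle}
We follow Agmon's Fredholm argument \cite{Agm75}, now on the closed interval. The three spectral hypotheses of Theorem \ref{thm:main} give the injectivity of $I+GU$ at $\theta=0$, for $0<\theta<\pi$, and at $\theta=\pi$, respectively. It follows that the resolvent $R$ of $H$ is a Lipschitz function of $\theta\in[0,\pi]$ between weighted spaces.

\subsubsection{Oscillatory integrals}
We write $R=G-G(U-URU)G$. Multiplication by $z-r$ makes each outer factor $G$ a sum of monomials $z^ar^b$, whose number is bounded independently of the outer lattice point. The Jacobian $\lambda'(\theta)$ in Stone's formula absorbs the resulting factor $(z-r)^{-2}$, and van der Corput's lemma applies to each monomial.

Summing van der Corput bounds over absolutely summable coefficients is the method of Egorova, Kopylova and Teschl \cite{EKT15}. The monotonicity of $r^b$ is exploited as in \cite{IS10,HY25a}. The iterated resolvent identity and the reduction of the sine propagator to the cosine are also used in \cite{HY25a}.

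\subsection{Organization of the paper}
Section \ref{sec:res} computes the decoupled resolvent and states the limiting absorption principle. Section \ref{sec:free} contains the oscillatory integral estimate and applies it to $H_D$. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and the limiting absorption principle in Section \ref{sec:lap}.

\section{Boundary values of the resolvent}\label{sec:res}

\subsection{Decoupled resolvent}
Let $\Z_+=\{n\ge0\}$ and $\Z_-=\{n\le-1\}$. Define $H_D$ by replacing with zero all entries of $\Delta^2$ that join $\Z_+$ to $\Z_-$. It is self-adjoint and commutes with the reflection $n\mapsto-1-n$, which exchanges $\Z_+$ and $\Z_-$. The matrix $U=H-H_D$ differs from $V$ in finitely many entries, so \eqref{eq:V} gives
\begin{equation}\label{eq:U}
\kappa:=\sum_{j,k\in\Z}\jb{j}^2\jb{k}^2|U(j,k)|<\infty .
\end{equation}

We use the Banach spaces $Y\subset\ell^2(\Z)\subset X$ with norms
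\[
\|f\|_Y=\sum_n\jb{n}^2|f(n)|,\qquad \|u\|_X=\sup_n\jb{n}^{-2}|u(n)| .
\]
The norm in the space $\B(Y,X)$ of bounded operators is
\begin{equation}\label{eq:norm}
\|K\|_{\B(Y,X)}=\sup_{n,m}\jb{n}^{-2}\jb{m}^{-2}|K(n,m)| .
\end{equation}
By \eqref{eq:U}, $U:X\to Y$ is a norm limit of finite matrices, and so it is compact.

For a polynomial $P(z,r)$, let $\|P\|$ be the sum of the moduli of its coefficients. This norm is submultiplicative. On the bidisc $|z|,|r|\le1$ we have $|P|\le\|P\|$, and both partial derivatives of $P$ are bounded by $\|P\|\deg P$. Set
\begin{equation}\label{eq:h}
h_k=\sum_{j=0}^kz^jr^{k-j},\qquad\text{so that}\qquad \|h_k\|=k+1,\quad (z-r)h_k=z^{k+1}-r^{k+1},
\end{equation}
and define
\begin{equation}\label{eq:g}
g_{nm}=zr\sum_{k=0}^{\min(n,m)}h_{n-k}h_{m-k},\qquad n,m\in\Z_+ .
\end{equation}
Put $g_{nm}=g_{-1-n,-1-m}$ for $n,m\in\Z_-$, and $g_{nm}=0$ if $n$ and $m$ lie in different half-lines. Then $g_{nm}=g_{mn}$, and counting monomials by means of \eqref{eq:h} gives
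\begin{gather}
\|g_{nm}\|\lesssim\jb{n}\jb{m}\min(\jb{n},\jb{m}),\qquad \deg g_{nm}\lesssim\max(\jb{n},\jb{m}),\label{eq:count1}\\
\|(z-r)g_{nm}\|\lesssim\jb{m}^2 .\label{eq:count2}
\end{gather}
For \eqref{eq:count2}, attach the factor $z-r$ to $h_{n-k}$ in \eqref{eq:g}. This leaves at most $m+1$ terms, each of norm at most $2(m+1)$.

Let $\Omega=\{E:\im E>0\}\cup[0,16]$.

\begin{lemma}\label{lem:G}
The resolvent $G(E)=(H_D-E)^{-1}$, $\im E>0$, extends to a continuous map $\Omega\to\B(Y,X)$. The map $\theta\mapsto G(\lambda(\theta))$ is Lipschitz on $[0,\pi]$, and $G(\lambda(\theta))(n,m)=g_{nm}(z,r)$ with
\begin{equation}\label{eq:zr}
z=e^{i\theta},\qquad r=\Big(\sqrt{1+\sin^2\tfrac\theta2}-\sin\tfrac\theta2\Big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\im E>0$ and let $\sqrt E$ be the principal root, so that $\im\sqrt E>0$. Each of the equations
\[
z+z^{-1}=2-\sqrt E,\qquad r+r^{-1}=2+\sqrt E
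\]
has exactly one solution in the open unit disc, and it depends continuously on $E$. Moreover $\im z>0$, because $\im(z+z^{-1})=(1-|z|^{-2})\im z$. With $p(x)=(1-zx)(1-rx)$, the symbol of $\Delta^2-E$ factors as
\[
(2-x-x^{-1})^2-E=(zr)^{-1}p(x^{-1})p(x).
\]
Let $S$ be the right shift on $\ell^2(\Z_+)$. Since $S^*S=I$, the product $(S^*)^jS^k$ is the Toeplitz matrix with symbol $x^{k-j}$. Hence, on $\ell^2(\Z_+)$,
\[
H_D-E=(zr)^{-1}p(S^*)p(S),\qquad G(E)=zr\,p(S)^{-1}p(S^*)^{-1}.
\]
As $1/p(x)=\sum_{k\ge0}h_kx^k$ for $|x|\le1$, the last matrix has the entries \eqref{eq:g}. By reflection, $G(E)(n,m)=g_{nm}(z,r)$ for all $n,m\in\Z$.

Now let $E\to\lambda(\theta)$. Any limit point of $z$ lies in the closed upper half of the unit disc and solves $z+z^{-1}=2\cos\theta$. Any limit point of $r$ lies in the closed unit disc and solves $r+r^{-1}=4-2\cos\theta$. These conditions force \eqref{eq:zr}. Thus $(z,r)$ extends continuously to $\Omega$, and it is a smooth function of $\theta$ on $[0,\pi]$.

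Finally, \eqref{eq:count1} shows that $g_{nm}$ and its first derivatives are $O(\jb{n}^2\jb{m}^2)$ on the closed bidisc. By \eqref{eq:norm}, the matrix $(g_{nm})$ is therefore a Lipschitz function of $(z,r)$ with values in $\B(Y,X)$. Both assertions follow.
\end{proof}

\subsection{Perturbed resolvent}
The resolvent of $H$ has the same regularity, up to and including the thresholds.

\begin{theorem}\label{thm:lap}
Under the assumptions of Theorem \ref{thm:main}, the resolvent $R(E)=(H-E)^{-1}$, $\im E>0$, extends to a continuous map $\Omega\to\B(Y,X)$, and $\theta\mapsto R(\lambda(\theta))$ is Lipschitz on $[0,\pi]$.
\end{theorem}

The proof is given in Section \ref{sec:lap}. It uses only the material of the present section.

\section{Decay estimates for the decoupled case}\label{sec:free}

In this section and the next, $z$, $r$, $G$ and $R$ are evaluated at $E=\lambda(\theta)$ and regarded as functions of $\theta\in[0,\pi]$. By \eqref{eq:zr}, $r$ is smooth, positive and strictly decreasing, with $r(0)=1$ and $r'(0)=-1$. Let $\|\phi\|_{\Lip}$ be the sum of $\sup|\phi|$ and the Lipschitz constant of $\phi$ on $[0,\pi]$.

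We treat the two equations together. Put
\[
\Phi_3=\sqrt\lambda=2-2\cos\theta,\qquad \Phi_4=\lambda=6-8\cos\theta+2\cos2\theta,
\]
and, for $d\in\{3,4\}$ and $t\ne0$,
\[
I_{d,t}[f]=\int_0^\pi e^{-it\Phi_d(\theta)}f(\theta)\,d\theta .
\]

\begin{lemma}\label{lem:osc}
For every polynomial $P$ and every Lipschitz function $\phi$,
\[
\big|I_{d,t}[P(z,r)\phi]\big|\lesssim|t|^{-\frac1d}\,\|P\|\,\|\phi\|_{\Lip}.
\]
\end{lemma}

\begin{proof}
We use van der Corput's lemma \cite[Chapter VIII, Proposition 2]{Ste93}: if $\psi$ is real and smooth and $|\psi^{(k)}|\ge\tau>0$ on an interval $J$ for some $k\ge2$, then $|\int_Je^{i\psi}|\le C_k\tau^{-1/k}$.

By linearity we may take $P=z^ar^b$. We have
\begin{align*}
\Phi_3''&=2\cos\theta, & \Phi_3^{(3)}&=-2\sin\theta,\\
\Phi_4''&=8(\cos\theta-\cos2\theta), & \Phi_4^{(4)}&=8(4\cos2\theta-\cos\theta).
\end{align*}
The two functions in each line have no common zero. So $[0,\pi]$ is a finite union of intervals on each of which $|\Phi_d''|$ or $|\Phi_d^{(d)}|$ has a positive lower bound. Adding a linear function to the phase does not change these derivatives. Hence, uniformly in $a$ and $x\in[0,\pi]$,
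\[
\Big|\int_0^xe^{-it\Phi_d(\theta)+ia\theta}\,d\theta\Big|\lesssim\min\big(1,\,|t|^{-\frac12}+|t|^{-\frac1d}\big)\lesssim|t|^{-\frac1d}.
\]
Since $r^b$ is monotone with values in $[0,1]$, the supremum and the total variation of $r^b\phi$ are $O(\|\phi\|_{\Lip})$, uniformly in $b$. One integration by parts finishes the proof.
\end{proof}

The Jacobian $\lambda'=8\sin\theta\,(1-\cos\theta)$ has a triple zero at $0$ and a simple zero at $\pi$. Each of $z-r$, $1-zr$ and $1-r^2$ vanishes only at $\theta=0$, and that zero is simple because $z'(0)=i$ and $r'(0)=-1$. The function $1-z^2$ vanishes only at $0$ and $\pi$, again simply. Therefore
\begin{equation}\label{eq:smooth}
\frac{\lambda'}{(z-r)^2}\quad\text{and}\quad\frac{\lambda'}{(z-r)^2(1-q)},\quad q\in\{z^2,zr,r^2\},\quad\text{are smooth on }[0,\pi].
\end{equation}

\begin{proposition}\label{prop:free}
We have $\big|I_{d,t}[\lambda'G(n,m)]\big|\lesssim|t|^{-1/d}$, uniformly in $n,m\in\Z$.
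\end{proposition}

\begin{proof}
By symmetry and reflection we may assume $0\le m\le n$. From \eqref{eq:h} and \eqref{eq:g},
\[
(z-r)^2g_{nm}=zr\sum_{j=1}^{m+1}(z^{n-m+j}-r^{n-m+j})(z^j-r^j).
\]
Multiply out and sum the four geometric progressions. This expresses $\lambda'G(n,m)$ as a sum of four terms
\[
\pm\,zr\,y^{n-m}(q-q^{m+2})\cdot\frac{\lambda'}{(z-r)^2(1-q)},\qquad y\in\{z,r\},\quad q\in\{z^2,zr,r^2\}.
\]
The first factor is a polynomial of norm $2$. The second is one of the fixed smooth functions in \eqref{eq:smooth}. Lemma \ref{lem:osc} now gives the result.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first extend Proposition \ref{prop:free} from $G$ to $R$.

\begin{proposition}\label{prop:pert}
Under the assumptions of Theorem \ref{thm:main}, $\big|I_{d,t}[\lambda'R(n,m)]\big|\lesssim|t|^{-1/d}$, uniformly in $n,m\in\Z$.
\end{proposition}

\begin{proof}
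For $\im E>0$, the resolvent identities $R=G-GUR=G-RUG$ give
\[
R=G-GBG,\qquad B=U-URU .
\]
By Lemma \ref{lem:G} and Theorem \ref{thm:lap}, this formula persists on $[0,16]$. Theorem \ref{thm:lap} and \eqref{eq:norm} also give $\|R(j,k)\|_{\Lip}\lesssim\jb{j}^2\jb{k}^2$. Together with \eqref{eq:U}, this yields
\begin{equation}\label{eq:B}
\sum_{j,k}\jb{j}^2\jb{k}^2\|B(j,k)\|_{\Lip}\lesssim\kappa+\kappa^2<\infty .
\end{equation}
Now write
\[
\lambda'\,(GBG)(n,m)=\sum_{j,k}\Big[(z-r)g_{nj}\cdot(z-r)g_{mk}\Big]\cdot\Big[\frac{\lambda'}{(z-r)^2}\,B(j,k)\Big].
\]
By \eqref{eq:count2}, the first bracket is a polynomial of norm $O(\jb{j}^2\jb{k}^2)$, uniformly in $n$ and $m$. By \eqref{eq:smooth}, the second has Lipschitz norm $O(\|B(j,k)\|_{\Lip})$. In view of \eqref{eq:B}, the series converges uniformly in $\theta$, and Lemma \ref{lem:osc} applied to each term gives
\[
\big|I_{d,t}[\lambda'(GBG)(n,m)]\big|\lesssim|t|^{-\frac1d}.
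\]
The remaining term $G$ is covered by Proposition \ref{prop:free}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $V$ is compact on $\ell^2(\Z)$, Weyl's theorem shows that the spectrum of $H$ outside $[0,16]$ is discrete. The points $0$ and $16$ are regular, so they are not eigenvalues. The matrix $H$ is real and symmetric, so Stone's formula and Theorem \ref{thm:lap} show that its spectral measure on $(0,16)$ is absolutely continuous, with density $\pi^{-1}\im[R(E)(n,m)]$. Hence, for continuous $F$,
\[
\big(F(H)P_{ac}(H)\big)(n,m)=\frac1\pi\int_0^\pi F(\lambda(\theta))\,\lambda'(\theta)\im[R(n,m)]\,d\theta .
\]
In particular, the kernels of $e^{-it\sqrt H}P_{ac}(H)$ (for $d=3$) and of $e^{-itH}P_{ac}(H)$ (for $d=4$) equal
\[
\frac1{2\pi i}\Big(I_{d,t}[\lambda'R(n,m)]-\overline{I_{d,-t}[\lambda'R(n,m)]}\Big).
\]
By Proposition \ref{prop:pert}, they are $O(|t|^{-1/d})$ uniformly in $n$ and $m$. This proves \eqref{eq:schr} and the cosine estimate in \eqref{eq:beam}. The sine estimate follows from
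\[
\frac{\sin(t\sqrt H)}{t\sqrt H}=\int_0^1\cos(st\sqrt H)\,ds,\qquad \int_0^1|st|^{-\frac13}\,ds=\frac32|t|^{-\frac13}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:lap}}\label{sec:lap}

The spectral hypotheses are used through the following lemma.

\begin{lemma}\label{lem:inv}
Under the assumptions of Theorem \ref{thm:main}, the operator $I+G(\lambda(\theta))U$ is invertible on $X$ for every $\theta\in[0,\pi]$.
\end{lemma}

\begin{proof}
Fix $\theta$, and write $\lambda=\lambda(\theta)$ and $G=G(\lambda)$. The operator $GU$ is compact on $X$, so by the Fredholm alternative it suffices to prove injectivity. Let $u\in X$ satisfy
\[
u=Gf,\qquad f=-Uu\in Y .
\]
Each row of $H_D$ has at most five nonzero entries, so the matrix identity $(H_D-E)G(E)=I$ extends by continuity to $E=\lambda$. Thus $(H_D-\lambda)u=-Uu$, that is, $Hu=\lambda u$ pointwise.

\smallskip
\noindent\emph{Case $\theta=0$.} By \eqref{eq:count1}, $|G(n,m)|\lesssim\jb{n}\jb{m}^2$. So $u$ grows at most linearly, and $u=0$ because $0$ is regular.

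\smallskip
\noindent\emph{Case $\theta=\pi$.} Here $z\ne r$, so \eqref{eq:count2} gives $|G(n,m)|\lesssim\jb{m}^2$. So $u$ is bounded, and $u=0$ because $16$ is regular.

\smallskip
\noindent\emph{Case $0<\theta<\pi$.} Here $0<r<1=|z|$, and the sequence $h_k$ is bounded by \eqref{eq:h}. For $n\ge0$, formula \eqref{eq:g} gives
\[
u(n)=zr\sum_{k=0}^nh_{n-k}w(k),\qquad w(k)=\sum_{m\ge k}h_{m-k}f(m),
\]
and $\sum_{k\ge0}(k+1)|w(k)|<\infty$ because $f\in Y$. Using \eqref{eq:h} again, we find
\[
\frac{z-r}{zr}\,u(n)=z^{n+1}\sum_{k\ge0}z^{-k}w(k)-\sum_{k>n}z^{n+1-k}w(k)-\sum_{k=0}^nr^{n+1-k}w(k).
\]
The last two terms are summable in $n$. The same argument applies on $\Z_-$ by reflection. Hence there are constants $c_\pm$ such that
\begin{equation}\label{eq:out}
u(n)-c_\pm e^{i\theta|n|}\in\ell^1(\Z_\pm).
\end{equation}

Consider the current
\[
J(n)=\im\Big(\overline{u(n-1)}\,u(n+1)+\overline{u(n)}\,u(n+2)-4\,\overline{u(n)}\,u(n+1)\Big).
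\]
It is constant, because $V$ and $\lambda$ are real and
\[
J(n)-J(n-1)=\im\big(\overline{u(n)}\,(\Delta^2u)(n)\big)=\im\big((\lambda-V(n))|u(n)|^2\big)=0 .
\]
On the other hand, \eqref{eq:out} gives
\[
\lim_{n\to\pm\infty}J(n)=\pm(2\sin2\theta-4\sin\theta)|c_\pm|^2=\mp\tfrac12\lambda'(\theta)|c_\pm|^2 .
\]
Since $\lambda'(\theta)>0$, the two limits can agree only if $c_+=c_-=0$. Then $u\in\ell^1(\Z)\subset\ell^2(\Z)$ by \eqref{eq:out}, and $u=0$ because $\lambda$ is not an eigenvalue.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lap}]
By Lemma \ref{lem:G}, the operator $M(E)=I+G(E)U$ on $X$ depends continuously on $E\in\Omega$. By Lemma \ref{lem:inv}, it is invertible on $[0,16]$. It therefore has a continuous inverse on a neighborhood of $[0,16]$ in $\Omega$. For $\im E>0$ the resolvent identity reads $M(E)R(E)=G(E)$. So on that neighborhood the formula
\[
R(E)=M(E)^{-1}G(E)
\]
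provides the continuous extension.

By compactness, $M(E)^{-1}$ is uniformly bounded on $[0,16]$. Since $M(\lambda(\theta))$ is Lipschitz in $\theta$, the identity
\[
M(E)^{-1}-M(E')^{-1}=M(E)^{-1}\big(M(E')-M(E)\big)M(E')^{-1}
\]
shows that $M(\lambda(\theta))^{-1}$ is Lipschitz as well. Its product with the Lipschitz function $G(\lambda(\theta))$ is $R(\lambda(\theta))$, and the theorem follows.
\end{proof}

\end{document}
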